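\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ob}{\overline{\Omega}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Boundary blow-up and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kichenassamy proved that the hyperbolic radius of a bounded plane
domain of class $C^{2+\alpha}$, $0<\alpha<1$, belongs to
$C^{2+\alpha}$ on the closed domain. We give a short proof. Two
explicit solutions of Liouville's equation show that, at each boundary
point, the hyperbolic radius agrees to order $2+\alpha$ with a
quadratic polynomial. The interior gradient estimate for Poisson's
equation does the rest. No Schauder estimate and no conformal mapping
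theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

Fix $0<\alpha<1$ and a bounded domain $\Omega\subset\CC$ whose
boundary is of class $C^{2+\alpha}$, and write $d$ for the distance to
$\pa\Omega$. We study the blow-up problem for Liouville's equation,
\begin{equation}\label{eq:liouville}
\Delta u=4e^{2u}\ \text{ in }\Omega,\qquad
u\to+\infty\ \text{ as }d\to0.
\end{equation}
Here is the background.
\begin{enumerate}
\item The maximal solution $u_\Omega$ of the equation is smooth in
$\Omega$ and satisfies \eqref{eq:liouville}; see \cite{LN} and the
survey \cite{BF}. The function $v_\Omega=\exp(-u_\Omega)$ is the
\emph{hyperbolic radius} of $\Omega$.
\item Bandle and Flucher \cite[p.~204]{BF} conjectured that
$v_\Omega\in C^{2+\alpha}(\Ob)$, and Kichenassamy \cite{K1,K2} proved
it. He passes to a degenerate equation of Fuchsian type, proves three
Schauder-type theorems for such equations, builds a corrector from the
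boundary Schauder theory of the Laplacian and a contraction argument,
and controls the remainder by sub- and super-solutions.
\item Han and Shen \cite[th.~4.1]{HS} obtained by the maximum
principle the expansion which, in the present normalization, reads
$v_\Omega=2d-\kappa d^2+O(d^{2+\alpha})$, where $\kappa$ is the
curvature at the nearest boundary point. Their barriers are built from
$d$, and they do not treat the regularity of $v_\Omega$.
\end{enumerate}

Our purpose is to give an elementary proof of Kichenassamy's theorem.

\begin{theorem}\label{th:main}
If $u\in C^\infty(\Omega)$ satisfies \eqref{eq:liouville}, then
$v=e^{-u}$ belongs to $C^{2+\alpha}(\Ob)$. In particular,
$v_\Omega\in C^{2+\alpha}(\Ob)$.
\end{theorem}

\begin{remark}
The domain may be multiply connected. The only estimate we quote is
the interior gradient bound \eqref{eq:grad} for Poisson's equation,
itself a consequence of the maximum principle.
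\end{remark}

\begin{remark}
When $\Omega$ is simply connected, $v_\Omega$ can be expressed through
a Riemann map, and one could start from the Kellogg--Warschawski
theorem \cite[th.~3.6]{P}. That would leave the boundary analysis to
another boundary regularity theorem. We use neither this result nor the
existence of a Riemann or covering map.
\end{remark}

\section{Outline of the proof}\label{sec:outline}

Given $P\in\pa\Omega$, we call the coordinate $z=x+iy$ \emph{adapted
to $P$} if it is obtained by a rigid motion that puts $P$ at the origin
and the inner normal along the positive $x$-axis. With $\kappa$ the
curvature of $\pa\Omega$ at $P$, let
\[
q(z)=2x-\kappa|z|^2 .
\]
This polynomial vanishes on the osculating circle (a line if
$\kappa=0$), and is the hyperbolic radius of the side on which it is
positive. Throughout, the constants, including those implied by
$O(\cdot)$, are independent of $P$ and $z$.

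The first step compares $v$ with $q$.

\begin{theorem}\label{th:osc}
There are $C,\delta>0$ such that, for every $P\in\pa\Omega$, in the
adapted coordinate,
\[
|v(z)-q(z)|\leq C|z|^{2+\alpha}\qquad
\text{for }z\in\Omega,\ |z|\leq\delta .
\]
\end{theorem}

The idea is that the inversion $z\mapsto1/z$ straightens the osculating
circle, and turns $\pa\Omega$ into a curve that approaches a line at
infinity at the rate $|z|^\alpha$. Adding a fractional power to the
inversion pushes the whole curve to either side of that line. A Schwarz
lemma then bounds $v$ from above and below by exact solutions. These
bounds hold on all of $\Omega$, so that no localization is required.

Since $v$ and $q$ solve the same equation and $\nabla^3q=0$, rescaling
gives the second step.

\begin{theorem}\label{th:third}
There is a constant $C$ such that $|\nabla^3v|\leq Cd^{\alpha-1}$ in
$\Omega$.
\end{theorem}

Theorem \ref{th:main} follows by integration.

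Several of the devices are classical. Lemma \ref{lem:schwarz} is a
variant of Ahlfors' form of the Schwarz lemma \cite{A}, and is proved
by his method. Fractional powers of a complex variable are the usual
barriers for harmonic functions. Comparison with tangent circles
followed by rescaled interior estimates appears in \cite[section
4]{K2}, where it yields only a first rough bound. Conformal changes of
variable are combined with the maximum principle in \cite{HS} to study
corners. The final integration is that of Hardy and Littlewood
\cite{HL}. What we add is the pair of barriers \eqref{eq:g}, and the
observation that comparison with the exact solution $q$ makes a theory
of degenerate equations unnecessary.

Section \ref{sec:prel} contains two preliminary computations. Theorems
\ref{th:osc}, \ref{th:third} and \ref{th:main} are proved in sections
\ref{sec:osc}, \ref{sec:third} and \ref{sec:main} respectively.

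\section{Preliminary computations}\label{sec:prel}

\subsection{Exact solutions}

Extended by zero on $\pa\Omega$, the function $v$ is continuous on
$\Ob$. In $\Omega$ it is a positive solution of
\begin{equation}\label{eq:v}
\Delta\ln V=-4/V^2 .
\end{equation}
For real $t$, the polynomial $Q(\zeta)=2\Re\zeta+t|\zeta|^2$ satisfies
$\Delta Q=4t$ and $|\nabla Q|^2=4+4tQ$. It therefore solves
\eqref{eq:v} where it is positive; in particular, so does $q$. If $g$
is holomorphic, then $\ln|g'|$ is harmonic where $g'\neq0$, and
$\Delta(\ln Q\circ g)=|g'|^2(\Delta\ln Q)\circ g$. This gives
Liouville's family of solutions:
\begin{equation}\label{eq:Vt}
V_t=\frac{2\Re g+t|g|^2}{|g'|}
\end{equation}
solves \eqref{eq:v} wherever $g'\neq0$ and $V_t>0$.

If $V$ and $W$ are positive solutions of \eqref{eq:v} near some point,
then
\begin{equation}\label{eq:max}
V/W\text{ has a local maximum at that point}\quad\Longrightarrow\quad
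V\leq W\text{ there},
\end{equation}
because $0\geq\Delta\ln(V/W)=4/W^2-4/V^2$ at such a maximum.

\subsection{The boundary after inversion}

Since $\pa\Omega$ is compact and of class $C^{2+\alpha}$, there are
$r,K>0$, independent of $P$, such that in the adapted coordinate
\[
\Omega\cap\{|z|<r\}=\{|z|<r:\ x>\varphi(y)\},
\]
where $\varphi(0)=\varphi'(0)=0$, $\varphi''(0)=\kappa$ and
$\|\varphi\|_{C^{2+\alpha}[-r,r]}\leq K$. Decreasing $r$, we assume
$Kr\leq1$. Then $|\varphi'|\leq1$, $|\varphi|\leq r/2$ and
$|\kappa|r\leq1$. Set
\[
g_0(z)=\frac1z-\frac\kappa2,\qquad\text{so that}\qquad
2|z|^2\Re g_0=q .
\]

\begin{lemma}\label{lem:geom}
There is a constant $M>0$ such that
\[
\Re g_0\geq-M|z|^\alpha\ \text{ on }\Ob\setminus\{0\},\qquad
\Re g_0\leq M|z|^\alpha\ \text{ on }\pa\Omega\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
For $|z|\geq r$ it is enough to note that $|g_0|\leq1/r+K/2$. For
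$|z|<r$, write, with $\varphi=\varphi(y)$,
\[
q(z)=(2\varphi-\kappa y^2-\kappa\varphi^2)
     +(x-\varphi)(2-\kappa x-\kappa\varphi).
\]
The first term is $O(|y|^{2+\alpha})$ by Taylor's formula. The second
is nonnegative on $\Ob$ and zero on $\pa\Omega$. Now divide by
$2|z|^2$.
\end{proof}

\section{Construction of barriers and proof of theorem
\ref{th:osc}}\label{sec:osc}

We fix $P$ and work in the adapted coordinate.

\subsection{A Schwarz lemma}

\begin{lemma}\label{lem:schwarz}
Let $g$ be holomorphic in a neighborhood of $\Ob\setminus\{0\}$, with
$zg\to1$ and $z^2g'\to-1$ as $z\to0$ in $\Ob$.
\begin{enumerate}
\item[(i)] If $\Re g>0$ on $\Ob\setminus\{0\}$, then
$v|g'|\leq2\Re g$ in $\Omega$.
\item[(ii)] If $\Re g<0$ on $\pa\Omega\setminus\{0\}$ and $g'\neq0$ on
$\Ob\setminus\{0\}$, then $v|g'|\geq2\Re g$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying the numerator and denominator of \eqref{eq:Vt} by $|z|^2$,
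we see that $V_t\to t$ as $z\to0$ in $\Ob$.

(i) Take $t>0$. The function $v/V_t=v|g'|/(2\Re g+t|g|^2)$ extends
continuously to $\Ob$ and vanishes on $\pa\Omega$. Its maximum is
positive, so it is attained at a point of $\Omega$ where $g'\neq0$. By
\eqref{eq:max}, this maximum is at most $1$. Let $t\to0$.

(ii) Take $t<0$. Then $V_t$ extends continuously to $\Ob$ and is
negative on $\pa\Omega$, so $\{V_t\geq0\}$ is a compact subset of
$\Omega$. If $V_t/v$ exceeded $1$ somewhere, it would have an interior
maximum greater than $1$, contrary to \eqref{eq:max}. Hence $V_t\leq
v$. Let $t\to0$.
\end{proof}

\subsection{The barriers}

Let $B=1+M(\operatorname{diam}\Omega)^\alpha$ and $w=g_0+B$. On
$\Ob\setminus\{0\}$ we have $\Re w\geq1$ by lemma \ref{lem:geom}, so
the principal powers of $w$ are defined there. Since $\Omega$ is
bounded, $zw=1+(B-\kappa/2)z$ is bounded as well. As $\alpha<1$, there
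is therefore a constant $c>0$ such that
\[
\Re w^{-\alpha}\geq\cos(\pi\alpha/2)\,|w|^{-\alpha}\geq c|z|^\alpha
\quad\text{on }\Ob\setminus\{0\}.
\]
Put $A=2M/c$ and
\begin{equation}\label{eq:g}
g_\pm=g_0\pm Aw^{-\alpha},\qquad\text{so that}\qquad
-z^2g_\pm'=1\mp\alpha Aw^{-1-\alpha}.
\end{equation}
By lemma \ref{lem:geom}, $\Re g_+>0$ on $\Ob\setminus\{0\}$ and $\Re
g_-<0$ on $\pa\Omega\setminus\{0\}$. Moreover $g_-'\neq0$ on
$\Ob\setminus\{0\}$: indeed $(1+\alpha)|\arg w|<\pi$, so
$w^{-1-\alpha}$ is never a negative real number. Finally, $zw\to1$ as
$z\to0$, uniformly in $P$; hence $zg_\pm\to1$ and $z^2g_\pm'\to-1$.

We apply part (i) of lemma \ref{lem:schwarz} to $g_+$ and part (ii) to
$g_-$, and multiply by $|z|^2$. This gives, throughout $\Omega$,
\begin{align*}
|1-\alpha Aw^{-1-\alpha}|\,v&\leq q+2A|z|^2\Re w^{-\alpha},\\
|1+\alpha Aw^{-1-\alpha}|\,v&\geq q-2A|z|^2\Re w^{-\alpha}.
\end{align*}
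For $|z|\leq\delta$, with $\delta$ small and independent of $P$, we
have $|w|^{-1}\leq2|z|$. The two factors of $v$ are then
$1+O(|z|^{1+\alpha})$, and at least $1/2$ after decreasing $\delta$.
The two right-hand sides are $q+O(|z|^{2+\alpha})$. Since $q=O(|z|)$,
division yields $v=q+O(|z|^{2+\alpha})$, which is theorem
\ref{th:osc}.\qed

\section{Proof of theorem \ref{th:third}}\label{sec:third}

We use the gradient estimate for Poisson's equation
\cite[th.~3.9]{GT}: if $D'\Subset D$ are concentric disks and $f\in
C^2(D)$, then
\begin{equation}\label{eq:grad}
\sup_{D'}|\nabla f|\leq C\bigl(\sup_D|f|+\sup_D|\Delta f|\bigr),
\end{equation}
where $C$ depends only on the two radii.

Since $v$ is smooth in $\Omega$, we need only consider a point $z_0$
for which $s=d(z_0)$ is small. In the coordinate adapted to a nearest
boundary point, $z_0=s$, and the disk $|z-s|<s$ lies in $\Omega$. Let
$D_k=\{|\xi-1|<2^{-k-1}\}$, and define on $D_0$
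\[
\hat v(\xi)=\frac{v(s\xi)}s,\qquad
\hat q(\xi)=\frac{q(s\xi)}s=2\Re\xi-\kappa s|\xi|^2 .
\]
For small $s$, the polynomial $\hat q$ has bounded coefficients and
satisfies $1/2\leq\hat q\leq4$ on $D_0$. Both $\hat v$ and $\hat q$
solve \eqref{eq:v}, and theorem \ref{th:osc} gives $|\hat v-\hat q|\leq
Cs^{1+\alpha}$. Consequently $\psi=\ln(\hat q/\hat v)$ satisfies
\[
\Delta\psi=4\hat q^{-2}(e^{2\psi}-1),\qquad
|\psi|\leq Cs^{1+\alpha}\qquad\text{in }D_0 .
\]

Suppose that $\|\psi\|_{C^k(D_k)}\leq Cs^{1+\alpha}$ for some $k\leq2$.
By the equation and the chain rule, $\|\Delta\psi\|_{C^k(D_k)}\leq
Cs^{1+\alpha}$, with a new constant. Applying \eqref{eq:grad} to the
derivatives of $\psi$ of order $k$, we obtain
$\|\psi\|_{C^{k+1}(D_{k+1})}\leq Cs^{1+\alpha}$. Starting from $k=0$,
three such steps give $\|\psi\|_{C^3(D_3)}\leq Cs^{1+\alpha}$.

A bound of the same form follows for $\hat v-\hat q=\hat
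q\,(e^{-\psi}-1)$. Since $\hat q$ has degree at most two,
\[
s^2|\nabla^3v(z_0)|=|\nabla^3(\hat v-\hat q)(1)|\leq Cs^{1+\alpha},
\]
as required.\qed

\section{Proof of theorem \ref{th:main}}\label{sec:main}

Fix $P\in\pa\Omega$ and, in the adapted coordinate, let
$U=\Omega\cap\{|z|<r/20\}$. If $z\in U$ and $0<t\leq2r/5$, the disk of
center $z+t$ and radius $t/2$ lies in $\{|z|<r\}$, and hence in
$\Omega$ because $|\varphi'|\leq1$. Thus $d(z+t)\geq t/2$.

Let $z,z'\in U$ and $h=|z-z'|$. Join $z$ to $z'$ by the polygonal path
\[
z\ \to\ z+4h\ \to\ z'+4h\ \to\ z'.
\]
The middle segment stays within distance $h$ of $z+4h$, so $d\geq h$
along it. Integrating the bound of theorem \ref{th:third} along the
path, we find
\[
|\nabla^2v(z)-\nabla^2v(z')|
\leq 2C\int_0^{4h}(t/2)^{\alpha-1}\,dt+Ch\cdot h^{\alpha-1}
\leq C'h^\alpha .
\]
Finitely many of the sets $U$ cover the part of $\Omega$ near
$\pa\Omega$, and $v$ is smooth in $\Omega$. Hence $\nabla^2v$ extends
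to a function in $C^\alpha(\Ob)$. In particular it is bounded, and the
same paths show that $\nabla v$ is Lipschitz on each $U$. So $\nabla v$
also extends continuously to $\Ob$, and $v\in C^{2+\alpha}(\Ob)$.\qed

\begin{remark}
By theorem \ref{th:osc}, $q$ is the second-order Taylor polynomial of
$v$ at $P$. Thus $|\nabla v|=2$ and $\nabla^2v=-2\kappa I$ on
$\pa\Omega$. Since $\kappa$ is in general no better than $C^\alpha$,
the exponent in theorem \ref{th:main} is sharp, as was noted in
\cite{K2}. Taking $z=d$ in theorem \ref{th:osc} recovers the expansion
of \cite{HS} recalled in the introduction.
\end{remark}

\end{document}
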